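# Kazhdan–Lusztig polynomials of $S_n$ have size $\exp(o(n^2))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection cohomology of a Schubert variety $X_w$ has dimension at most $2^{\ell(w)}$, with equality when the Bruhat interval $[e,w]$ is Boolean. We prove that, over all finite Weyl groups, this dimension is exponential in $\ell(w)$ only when $\ell(w)$ is within a constant factor of the size of the support of $w$. Consequently the coefficients of Kazhdan–Lusztig polynomials in rank $n$, and the lengths of Verma modules in the principal block, are at most $\exp\big(O(n^2/(\log n)^{1/6})\big)$. For almost all $w\in S_n$ we obtain the bound $\exp(O(n^{3/2}\log n))$.

## 1. Introduction

Let $W$ be a finite Weyl group. For $w\in W$, let $\ell(w)$ be its length and $s(w)$ the number of distinct simple reflections in a reduced word for $w$. Put
$$\beta(w)=\sum_{x\le w}P_{x,w}(1),$$
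where $P_{x,w}$ is the Kazhdan–Lusztig polynomial. By [KL2], $\beta(w)=\dim IH^*(X_w)$, and $\beta(w)$ bounds every coefficient of every $P_{x,w}$.

Tenner [Te] studies the best-behaved Bruhat intervals. In particular, $[e,w]$ is a lattice if and only if it is Boolean, if and only if $\ell(w)=s(w)$. In that case $\beta(w)=2^{\ell(w)}$. The largest dimension of a Boolean interval in $S_n$ has since been determined asymptotically [E+, Kl].

We address the opposite question: how complicated can a Bruhat interval be? Kazhdan–Lusztig polynomials are the natural measure. A lattice interval has polynomial $1$ exactly when it is Boolean [GG], and a proof that $P_{x,w}$ depends only on the poset $[x,w]$ has been announced [O].

### Previous results

The basic estimate is
$$2^{s(w)}\le \beta(w)\le 2^{\ell(w)}. \tag{1}$$
The lower bound counts elements of $[e,w]$. The upper bound comes from the Bott–Samelson resolution [De], and in $S_n$ it is attained exactly by the 321-hexagon-avoiding permutations [BW].

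Polo [Po] showed that every polynomial in $1+q\mathbb Z_{\ge0}[q]$ is a Kazhdan–Lusztig polynomial of some $S_n$. Tagawa [Ta] showed that the largest coefficient of $q$ in $S_n$ is $\lfloor n^2/4\rfloor-n+1$.

Lacabanne, Tubbenhauer and Vaz [LTV, §6] ask for the asymptotics of the largest coefficient, and of the largest value at $q=1$, in $S_n$. They computed both for $n\le 11$ and conjectured growth faster than every exponential in $n$. Their updated paper reports an AI-generated proof of this conjecture, proposed by Hjelle. Even the $\mu$-coefficients grow at least exponentially, already for three-row shapes [W].

To my knowledge, no general upper bound of smaller order than the $\exp(O(n^2))$ given by (1) was known.

### New results

Logarithms are natural. The letter $C$ and all implied constants denote absolute constants.

**Theorem 1.** For every finite Weyl group $W$ and every $w\ne e$ in $W$,
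$$\log\beta(w)\le \frac{C\,\ell(w)}{\big(\log (2\ell(w)/s(w))\big)^{1/6}} .$$
Hence, along any sequence of nonidentity elements of finite Weyl groups,
$$\log\dim IH^*(X_w)=o(\ell(w))\iff \ell(w)/s(w)\to\infty .$$

The forward implication is the lower bound in (1). The reverse implication is the new one.

**Corollary 2.** In rank $n\ge2$, each of the following is at most $\exp\big(Cn^2/(\log n)^{1/6}\big)$:

1. $\dim IH^*(X_w)$, and hence every $P_{x,w}(1)$ and every $\mu(x,w)$;
2. the length of a Verma module in the principal block of category $\mathcal O$;
3. the sum of the absolute values of the coefficients of an $R$-polynomial.

The first step of the proof gives stronger bounds in many cases. By a *Young subgroup with at most $K$ blocks* we mean the subgroup preserving each block of a set partition of $\{1,\dots,n\}$ into at most $K$ blocks. The blocks need not be intervals. Put
$$\Lambda(n,K)=n!\,(1+2n/K)^{2Kn}.$$

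**Theorem 3.** Let $w\in S_n$.

(a) If $Y$ is a Young subgroup with at most $K$ blocks and $x\in S_n$, then
$$\Big|\sum_{z\in xY}\operatorname{sgn}(z)P_{z,w}(1)\Big|\le\Lambda(n,K).$$

(b) If $w$ has no increasing subsequence of length $K+1$, then $\beta(w)\le\Lambda(n,K)$. In particular, $\beta(w)\le\exp(Cn^{3/2}\log n)$ for all but $o(n!)$ permutations $w$.

Since $\mu(x,w)=\mu(w_0w,w_0x)$ [KL1], part (b) bounds the $\mu$-coefficients between permutations of three-row shape by $\exp(O(n\log n))$. So the lower bound of [W] is optimal for these shapes up to a logarithm in the exponent.

These results do not determine the true order of the maximum, and the exponent $1/6$ has not been optimized. I do not know whether $\exp(O(n\log n))$ is an upper bound in general.

### Method

Theorem 1 reduces to the permutation that exchanges two adjacent blocks of equal size. By Theorem 3(a), very large values $P_{x,w}(1)$ must cancel on cosets. We deduce that such values persist as $x$ moves up to a permutation with a long, nearly decreasing subsequence.

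A large block exchange is a product of many smaller ones. In a reduced product two wires cross at most once, so few factors can contain such a subsequence. This forces the exponential growth rate to drop from one scale to the next.

## 2. Preliminaries

Write $p(x,w)=P_{x,w}(1)$ and $b_w=\sum_x p(x,w)\,x\in\mathbb R[W]$. We use standard properties of the Bruhat order [BB] and the following facts from [KL1]. For positivity see [KL2, EW].

**(K1)** We have $p(x,w)\ge1$ if $x\le w$, and $p(x,w)=0$ otherwise. Also $p(w,w)=1$ and $p(x^{-1},w^{-1})=p(x,w)$. For $w$ in a standard parabolic subgroup $W_J$, the element $b_w$ can be computed in $W_J$. If $w$ is the longest element of $W_J$, then $b_w=\sum_{x\in W_J}x$.

**(K2)** Each product $b_xb_y$ is a nonnegative combination of the $b_z$.

**(K3)** The inversion formula [KL1, Theorem 3.1] gives
$$y=\sum_z(-1)^{\ell(y)+\ell(z)}\,p(w_0y,w_0z)\,b_z .$$

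Call a factorization $w=v_1\cdots v_r$ *reduced* if $\ell(w)=\sum\ell(v_i)$. In this case $b_{v_1}\cdots b_{v_r}$ equals $w$ plus shorter elements, so it contains $b_w$ with coefficient $1$. By (K1) and (K2),
$$p(x,w)\le\sum_{x_1\cdots x_r=x}\ \prod_i p(x_i,v_i),\qquad \beta(w)\le\prod_i\beta(v_i). \tag{2}$$

Define a norm on $\mathbb R[W]$ by
$$\Big\|\sum_z c_zb_z\Big\|=\sum_z|c_z|\,\beta(z).$$
The augmentation homomorphism sends $b_z$ to $\beta(z)$. So (K2) gives $\|b_xb_y\|=\beta(x)\beta(y)$, and therefore
$$\|ab\|\le\|a\|\,\|b\|\qquad\text{for all }a,b\in\mathbb R[W].$$
The norm is invariant under the linear extension of $x\mapsto x^{-1}$. The average of the elements of a standard parabolic subgroup has norm $1$.

Permutations are composed from right to left.

## 3. Cancellation on cosets

For a set partition $\pi$ of $\{1,\dots,n\}$, let $e_\pi$ be the average of its Young subgroup. For a subset $A$, let $e_A$ be the average of the symmetric group $S_A$.

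**Lemma 4.** If $\pi$ has at most $K$ blocks and $x\in S_n$, then $\|xe_\pi\|\le(1+2n/K)^{2Kn}$.

*Proof.* We first move one letter past one block. Let
$$A=\{m+1,\dots,m+a\},\qquad A'=\{m,\dots,m+a-1\},\qquad D=A\cup\{m\}.$$
Let $c_A$ be the cycle sending $m$ to $m+a$ and each $i\in A$ to $i-1$.

The element $c_Ae_A$ is the uniform distribution on $\{\sigma\in S_D:\sigma(m)=m+a\}$. The element $e_{A'}e_A$ is the uniform distribution on the complement of this set in $S_D$. Hence
$$c_Ae_A=(a+1)e_D-a\,e_{A'}e_A,\qquad\text{so}\qquad \|c_Ae_A\|\le 2a+1. \tag{3}$$
This identity is a form of the familiar expansion of a coloured crossing into webs; compare [MOY].

Put $B=(1+2n/K)^K$. We claim that
$$\|ue_\alpha\|\le B^{N} \tag{4}$$
whenever $N\le n$, $u\in S_N$, and $\alpha=(A_1,\dots,A_K)$ partitions $\{1,\dots,N\}$ into consecutive intervals. Empty intervals are allowed, with $c_\varnothing=e_\varnothing=1$.

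We use induction on $N$, the case $N=0$ being trivial. Suppose $u^{-1}(N)\in A_j$. Multiplying $u$ on the right by an element of $S_{A_j}$, we may assume that $u(m)=N$, where $m=\max A_j$. Then $u=u'c$, where $u'\in S_{N-1}$ and $c=c_{A_K}\cdots c_{A_{j+1}}$.

Let $\alpha'$ be the interval partition of $\{1,\dots,N-1\}$ obtained by decreasing the size of the $j$th block by one. Conjugating by $c^{-1}$ carries its Young subgroup into that of $\alpha$, so $e_{\alpha'}ce_\alpha=ce_\alpha$. Moreover $e_{A_i}$ commutes with $c_{A_{i'}}$ for $i'<i$. Therefore
$$ue_\alpha=(u'e_{\alpha'})\,(c_{A_K}e_{A_K})\cdots(c_{A_{j+1}}e_{A_{j+1}})\,e_\alpha .$$
By (3) and the arithmetic–geometric mean inequality, the norms of the middle factors have product at most $\prod_i(2|A_i|+1)\le B$. This proves (4).

Finally, write $e_\pi=ue_\alpha u^{-1}$ with $\alpha$ an interval partition. Then $xe_\pi=(xue_\alpha)(e_\alpha u^{-1})$ has norm at most $B^{2n}$. ∎

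*Proof of Theorem 3.* By Lemma 4, the sum of the elements of any coset of $Y$ has norm at most $\Lambda(n,K)$.

(a) By (K3), the alternating sum is, up to sign, the coefficient of $b_{w_0w}$ in the sum of the elements of $w_0xY$. Every such coefficient is bounded by the norm.

(b) Partition $w$ into at most $K$ decreasing subsequences, and let $Y$ be the Young subgroup of their position sets. Then $w$ is the unique longest element of $wY$. So $b_w$ has coefficient $1$ in the sum of the elements of $wY$, and $\beta(w)\le\Lambda(n,K)$.

For a uniformly random $w$, the expected number of increasing subsequences of length $k=\lceil3\sqrt n\rceil$ is $\binom nk/k!\le(e^2/9)^k$. This tends to $0$, which gives the last assertion. ∎

## 4. Clusters

The *points* of $z\in S_n$ are the pairs $(i,z(i))$. Two points are *concordant* if they do not form an inversion. For an integer $h\ge1$, an *$h$-cluster* of $z$ is a set of points of $z$, each concordant with at most $h$ other points of the set. A large cluster is thus a long, nearly decreasing subsequence.

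### Large values lead to clusters

The next argument is a weighted version of the straightening used in the study of increasing subsequences; compare [BR].

**Lemma 5.** Let $x\le w$ in $S_n$, and let $h,K\ge1$ be integers. There is $y\ge x$ such that
$$p(x,w)\le(4n)^{32n^3/h^2}\,p(y,w),$$
and such that either $p(y,w)\le2\Lambda(n,K)$ or $y$ has an $h$-cluster of $K$ points.

*Proof.* Put $g=h/4$, $\tau=2g^{-2}\log(4n)$ and $\varphi(z)=-\sum_i i\,z(i)$. Choose $y\ge x$ maximizing $p(y,w)e^{\tau\varphi(y)}$. Since $-n^3\le\varphi\le0$, the displayed inequality holds.

Order the points of $y$ by declaring $(i,a)\prec(j,b)$ if $j-i\ge g$ and $b-a\ge g$. Two concordant points in an antichain differ by less than $g$ in some coordinate. Each point of an antichain is therefore concordant with fewer than $4g=h$ others, so every antichain is an $h$-cluster.

Suppose $y$ has no $h$-cluster of $K$ points. By Dilworth's theorem its points can be partitioned into at most $K$ chains. Let $Y$ be the Young subgroup of their position sets.

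Every $z\in yY$ satisfies $z\ge y$, because sorting $z$ within each block by undoing inversions produces $y$. We claim that if $z\in yY$ differs from $y$ in $j$ positions, then
$$\varphi(z)-\varphi(y)\ge g^2j/2. \tag{5}$$

It suffices to treat one chain, with positions $a_1<\dots<a_m$ and values $c_1<\dots<c_m$. For $\sigma\in S_m$,
$$\sum_i a_i(c_i-c_{\sigma(i)})=\sum_{r=1}^{m-1}(a_{r+1}-a_r)\sum_{i>r}(c_i-c_{\sigma(i)}).$$
The $r$th term is zero if $\sigma$ preserves $\{1,\dots,r\}$, and is at least $g^2$ otherwise. If $\sigma$ moves $i$, the second case occurs for $r=i-1$ or $r=i$. This proves (5).

By (5) and the choice of $y$, we have $p(z,w)\le(4n)^{-j}p(y,w)$. At most $n^j$ permutations differ from $y$ in exactly $j$ positions. Theorem 3(a) now gives
$$\Lambda(n,K)\ge p(y,w)\Big(1-\sum_{j\ge2}4^{-j}\Big)\ge\tfrac12\,p(y,w).\qquad∎$$

### Clusters survive short descents in the Bruhat order

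**Lemma 6.** Let $u\le v$ in $S_n$. Suppose that $v$ has an $h$-cluster of $k\ge80h$ points, and that $\ell(v)-\ell(u)\le hk/16$. Then $u$ has a $5h$-cluster of at least $k/4$ points.

*Proof.* Put $N_z(a,b)=\#\{i<a:z(i)<b\}$ and $\Gamma=N_u-N_v$. The rank criterion for the Bruhat order [BB, Theorem 2.1.5] gives $\Gamma\ge0$.

Let $E(y,z)=\#\{(i,j):i<j,\ y(i)<z(j)\}$, so that $E(z,z)=\binom n2-\ell(z)$. Counting by $j$ and by $i$ respectively, we get
$$E(u,v)-E(v,v)=\sum_j\Gamma(j,v(j)),$$
$$E(u,u)-E(u,v)=\sum_i\Gamma(i+1,u(i)+1)\ge0 .$$
The second line uses $\#\{j>i:z(j)>c\}=n-i-c+N_z(i+1,c+1)$. Adding the two lines gives
$$\sum_j\Gamma(j,v(j))\le\ell(v)-\ell(u)\le hk/16. \tag{6}$$

List the cluster from left to right as $q_1,\dots,q_k$. If $q_i$ and $q_j$ are concordant, then every $q_m$ with $m$ between $i$ and $j$ is concordant with one of them. Hence $q_i$ and $q_j$ form an inversion whenever $|i-j|\ge2h$.

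Put $M=\lfloor k/(10h)\rfloor$. For $0\le a<M$, choose a point $Q_a=(i_a,j_a)$ minimizing $\Gamma$ among $q_{10ha+1},\dots,q_{10ha+h}$. The $i_a$ increase and the $j_a$ decrease. By (6), $\sum_a\Gamma(Q_a)\le k/16$.

For $0\le a<M-1$, consider the rectangle
$$T_a=[i_a,i_{a+1})\times[j_{a+1},j_a).$$
The indices of $Q_a$ and $Q_{a+1}$ in the list differ by more than $9h$. So at least $5h$ cluster points lie between them at index distance at least $2h$ from both. All these points lie in $T_a$.

The number of points of a permutation $z$ in $T_a$ is
$$N_z(i_{a+1},j_a)+N_z(i_a,j_{a+1})-N_z(Q_a)-N_z(Q_{a+1}).$$
Since $\Gamma\ge0$, the rectangle $T_a$ contains at least $5h-\Gamma(Q_a)-\Gamma(Q_{a+1})$ points of $u$.

Select $5h$ points of $u$ from each $T_a$, or all of them if there are fewer. Points in different rectangles form inversions, so the selected set is a $5h$-cluster. Its size is at least
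$$5h(M-1)-k/8\ \ge\ k/2-10h-k/8\ \ge\ k/4.\qquad∎$$

### Reduced products have few clusters

**Lemma 7.** Let $x=u_1\cdots u_r$ be a reduced factorization in $S_N$. If $M$ of the factors each have an $h$-cluster of at least $k$ points, then
$$N\ge Mk-\binom M2(2h+1).$$

*Proof.* Follow the $N$ wires through the product: wire $a$ enters $u_i$ at position $u_{i+1}\cdots u_r(a)$. This identifies the points of each factor with wires. Two wires cross in $u_i$ exactly when the corresponding points form an inversion. Since the factorization is reduced, two wires cross at most once in total.

Consider clusters in two different factors, and a wire $a$ belonging to both. Any other common wire is concordant with $a$ in at least one of the two factors. So the clusters share at most $2h+1$ wires. The claim follows from the inclusion–exclusion lower bound on the size of their union. ∎

## 5. The block exchange

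Let $\omega_L\in S_{2L}$ have one-line notation $L+1,\dots,2L,1,\dots,L$. It is an involution of length $L^2$. A *translate* of $\omega_L$ is the same permutation acting on $2L$ consecutive letters in a larger symmetric group.

We recall the standard reduced words of Grassmannian permutations; see [St]. The permutations in $S_m$ whose inverses have no descent outside position $a$ correspond to Young diagrams in an $a\times(m-a)$ rectangle. Label the box $(i,j)$ by the simple transposition $s_{a+j-i}$. Reading the boxes in any linear extension of the coordinatewise order gives a reduced word.

Divide the plane into a grid of $L\times L$ cells and read the diagram cell by cell, in lexicographic order. Each cell contained in the diagram then contributes a translate of $\omega_L$. In particular, $\omega_{RL}$ is a reduced product of $R^2$ translates of $\omega_L$.

**Proposition 8.** For every integer $T\ge2$ there is a positive integer $L\le\sqrt T$ such that
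$$\log\beta(\omega_L)\le \frac{CL^2}{(\log T)^{1/6}}.$$

*Proof.* Fix a large integer $t$ and define
$$f(L)=L^{-2}\max_{x\le\omega_L}\Big(\log p(x,\omega_L)+\frac{\ell(x)}t\Big).$$
By (1), $0\le f(L)<2$. Also
$$\beta(\omega_L)\le(2L)!\,e^{f(L)L^2}. \tag{7}$$
Put
$$R=32t,\qquad \delta=2^{-19}t^{-5},\qquad \eta=\frac{4\log(1+4t)+1}{t}.$$
We will show that for every positive multiple $L$ of $2^{15}t^3$,
$$f(RL)\le\tfrac12f(L)+\tfrac12\max\{\eta,\ f(L)-\delta\}+O\Big(\frac{t^6\log L}{L}\Big). \tag{8}$$

**Step 1: pass to the factors.** Put $r=R^2$, $k=L/t$ and $h=L/(2^{15}t^3)$. These are integers, and $k\ge80h$.

Let $x$ attain the maximum defining $f(RL)$. Apply (2) to the factorization of $\omega_{RL}$ into $r$ translates of $\omega_L$, and take the largest term. This gives $x=x_1\cdots x_r$ with
$$p(x,\omega_{RL})\le\big((2L)!\big)^r\prod_ip(x_i,\omega_L).$$
Here each $x_i$ lies in a translate of $S_{2L}$, which we identify with $S_{2L}$, and $x_i\le\omega_L$.

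Concatenate reduced words for the $x_i$ and extract a reduced subword for $x$. This gives a reduced factorization $x=u_1\cdots u_r$ with $u_i\le x_i$.

Apply Lemma 5 in $S_{2L}$ to each $x_i$, with parameters $h$ and $K=k$. We obtain $y_i$ with $u_i\le x_i\le y_i\le\omega_L$, and
$$rL^2f(RL)\le\sum_{i=1}^rF_i+r\cdot O(t^6L\log L), \tag{9}$$
where $F_i=\log p(y_i,\omega_L)+\ell(u_i)/t$. By the definition of $f(L)$,
$$F_i\le f(L)L^2-\frac{\ell(y_i)-\ell(u_i)}t\le f(L)L^2. \tag{10}$$

**Step 2: classify the factors.** Call an index $i$ *good* if at least one of the following holds.

- $p(y_i,\omega_L)\le2\Lambda(2L,k)$. Since $\ell(u_i)\le L^2$, this gives $F_i\le\eta L^2+O(L\log L)$.
- $\ell(y_i)-\ell(u_i)>hk/16$. Since $hk/(16t)=\delta L^2$, (10) gives $F_i\le(f(L)-\delta)L^2$.

If $i$ is not good, then $y_i$ has an $h$-cluster of $k$ points by Lemma 5. By Lemma 6, $u_i$ has a $5h$-cluster of at least $k/4$ points.

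Suppose that $M=r/2=2^9t^2$ indices are not good. Lemma 7, applied in $S_{2RL}$, gives
$$64tL=2RL\ \ge\ \frac{Mk}4-\frac{M^2}2\cdot11h\ =\ 128tL-44tL,$$
which is false. So at least half of the indices are good. Use the bounds for good indices on $r/2$ terms of (9), and use (10) on the others. This proves (8).

**Step 3: iterate.** Put $L_j=2^{15}t^{12}R^j$ for $j\ge0$. At $L=L_j$ the error in (8) is $O(t^{-6}\log t)$, which is at most $\delta/4$ when $t$ is large.

Since $\delta\le\eta$, the inequality $f(L_j)\ge2\eta$ implies $f(L_{j+1})\le f(L_j)-\delta/4$. As $0\le f<2$, some $j\le8/\delta$ satisfies $f(L_j)<2\eta$. For $L=L_j$ we then have, using (7),
$$\log L=O(t^5\log t),\qquad \log\beta(\omega_L)=O\Big(\frac{\log t}t\Big)L^2 .$$

For large $T$, take $t=\lfloor(\log T)^{2/11}\rfloor$. Then $L\le\sqrt T$ and $(\log t)/t=O((\log T)^{-1/6})$. For bounded $T$, take $L=1$ and enlarge $C$. ∎

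## 6. Arbitrary elements

**Lemma 9.** Let $w\in S_n$, and let $L,T\ge1$ be integers. Then $w$ has a reduced factorization into translates of $\omega_L$ and at most
$$nT+2L\big(n+\ell(w)/T\big)$$
simple transpositions.

*Proof.* Sorting the entries of a permutation in an interval of positions removes a right factor, and lengths add. Call such a sort a *merge* if the interval consists of at most two increasing runs.

The factor removed by a merge of $m$ positions has at most one descent. So it or its inverse is described by a Young diagram as in Section 5, with fewer than $m$ diagonals. If the box $(i+L-1,j+L-1)$ belongs to the diagram, then so does the whole grid cell containing $(i,j)$. Thus each diagonal has fewer than $L$ boxes outside full cells. The factor is therefore a reduced product of translates of $\omega_L$ and at most $mL$ simple transpositions.

It now suffices to sort $w$ using at most $nT$ length-decreasing simple transpositions, followed by merges of total size at most $2(n+\ell(w)/T)$.

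Put $d(i)=\#\{a\le i:w(a)>i\}$. Then
$$\sum_i d(i)=\sum_a\max\{w(a)-a,0\}\le\ell(w).$$
Choosing a suitable residue class modulo $T$, we find cuts $0=i_0<i_1<\dots<i_m=n$ with
$$i_j-i_{j-1}\le T,\qquad \sum_jd(i_j)\le\ell(w)/T.$$
Put $a_j=i_j-d(i_j)=\#\{a\le i_j:w(a)\le i_j\}$. This sequence is nondecreasing. The intervals $I_j=(a_{j-1},i_j]$ have total size at most $n+\ell(w)/T$.

*Preparation.* Sort each block $(i_{j-1},i_j]$. This takes at most $nT$ simple transpositions.

*First sweep.* Sort $I_1,\dots,I_m$ in that order. Just after $I_j$ is sorted, the first $i_j$ positions hold the same set of values as in $w$. By induction, those values exceeding $i_j$ occupy $(a_j,i_j]$ in increasing order. Hence each of these sorts is a merge.

Later sorts in this sweep do not touch positions $\le a_j$. So at the end of the sweep those positions hold values $\le i_j$, and the entries in $(a_{j-1},a_j]$ are increasing.

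*Second sweep.* Sort $I_m,\dots,I_1$ in that order. We show by downward induction that after $I_j$ is sorted, all values exceeding $i_{j-1}$ are in their correct positions.

Just before this sort, the values exceeding $i_j$ are in place, and positions $\le a_j$ are untouched by this sweep. So the values in $(i_{j-1},i_j]$ lie in $I_j$ and are the largest values there. Sorting $I_j$ puts them in place.

This sort is a merge. The entries in $(a_{j-1},a_j]$ are increasing, and $(a_j,i_j]$ is either empty or contained in the interval $I_{j+1}$ just sorted. The sweep ends at the identity. ∎

*Proof of Theorem 1.* We prove that for every integer $T\ge2$,
$$\log\beta(w)\le C\Big(\frac{\ell(w)}{(\log T)^{1/6}}+T\,s(w)\Big). \tag{11}$$
Both sides are additive over direct products. By (K1) we may therefore assume that $W$ is irreducible and that $s(w)$ is its rank. The five exceptional groups are covered by (1), after enlarging $C$. For the other types, take $L\le\sqrt T$ from Proposition 8.

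*Type $A_{n-1}$.* Lemma 9 writes $w$ as a reduced product of at most $\ell(w)/L^2$ translates of $\omega_L$ and $O(nT+\ell(w)/\sqrt T)$ simple reflections. A simple reflection has $\beta=2$. So (2) and Proposition 8 give (11).

*Types $B_n$, $C_n$, $D_n$.* There is a reduced factorization $w=w'\gamma$, with $w'$ in the parabolic subgroup $S_n$ and $\gamma$ a minimal coset representative. The factor $w'$ is treated as in type $A$.

The reduced words of $\gamma$ are the linear extensions of a shifted Young diagram contained in $\{(i,j):1\le i\le j\le n\}$; see [St]. An off-diagonal box $(i,j)$ carries the generator $s_{j-i}$ of $S_n$ in types $B$ and $C$, and $s_{j-i+1}$ in type $D$.

Read this diagram cell by cell. Each full cell above the diagonal gives a translate of $\omega_L$. The diagonal cells contain at most $nL$ boxes. The other incomplete cells also contain at most $nL$ boxes, by the count in Lemma 9. So (2) and Proposition 8 again give (11).

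Finally, put $D=\ell(w)/s(w)\ge1$ and $T=\lceil\sqrt{2D}\,\rceil$. Then $\log T\ge\frac12\log(2D)$ and $T\,s(w)\le3\ell(w)/\sqrt D$. Hence (11) implies the theorem. ∎

*Proof of Corollary 2.* In rank $n$ we have $\ell(w)=O(n^2)$, $s(w)\le n$ and $\log|W|=O(n\log n)$. Part 1 is (11) with $T=\lceil\sqrt n\,\rceil$.

By the Kazhdan–Lusztig conjecture, proved in [BeB, BK], the length of a Verma module in the principal block is a sum of at most $|W|$ values $p(x,w)$. This gives part 2.

For part 3, start from the defining identity
$$q^{\ell(w)-\ell(x)}P_{x,w}(q^{-1})=\sum_zR_{x,z}(q)P_{z,w}(q)$$
and solve for $R$ using the polynomial inversion formula [KL1, Theorem 3.1]. The absolute values of the coefficients of $R_{x,w}$ then sum to at most $|W|\,(\max_{y,z} p(y,z))^2$. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BeB] A. Beilinson and J. Bernstein, Localisation de $\mathfrak g$-modules, *C. R. Acad. Sci. Paris* 292 (1981).

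[BK] J.-L. Brylinski and M. Kashiwara, Kazhdan–Lusztig conjecture and holonomic systems, *Invent. Math.* 64 (1981).

[BR] J. Baik and E. Rains, Algebraic aspects of increasing subsequences, *Duke Math. J.* 109 (2001).

[BW] S. Billey and G. Warrington, Kazhdan–Lusztig polynomials for 321-hexagon-avoiding permutations, *J. Algebraic Combin.* 13 (2001).

[De] V. Deodhar, A combinatorial setting for questions in Kazhdan–Lusztig theory, *Geom. Dedicata* 36 (1990).

[E+] J. Ellenberg, N. Libedinsky, D. Plaza, J. Simental and G. Williamson, Bruhat intervals that are large hypercubes, arXiv:2601.01235.

[EW] B. Elias and G. Williamson, The Hodge theory of Soergel bimodules, *Ann. of Math.* 180 (2014).

[GG] Y. Gao and T. Gui, Lattice Bruhat intervals are polytopal, arXiv:2610.17798.

[Kl] F. Klein, The dyadic Bruhat hypercubes are optimal, arXiv:2612.04841.

[KL1] D. Kazhdan and G. Lusztig, Representations of Coxeter groups and Hecke algebras, *Invent. Math.* 53 (1979).

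[KL2] D. Kazhdan and G. Lusztig, Schubert varieties and Poincaré duality, *Proc. Sympos. Pure Math.* 36 (1980).

[LTV] A. Lacabanne, D. Tubbenhauer and P. Vaz, Big data approach to Kazhdan–Lusztig polynomials, arXiv:2412.01283.

[MOY] H. Murakami, T. Ohtsuki and S. Yamada, HOMFLY polynomial via an invariant of colored plane graphs, *Enseign. Math.* 44 (1998).

[O] OpenAI, Combinatorial invariance of Kazhdan–Lusztig polynomials, preprint, 2026.

[Po] P. Polo, Construction of arbitrary Kazhdan–Lusztig polynomials in symmetric groups, *Represent. Theory* 3 (1999).

[St] J. Stembridge, On the fully commutative elements of Coxeter groups, *J. Algebraic Combin.* 5 (1996).

[Ta] H. Tagawa, On the maximum value of the first coefficients of Kazhdan–Lusztig polynomials for symmetric groups, *J. Math. Sci. Univ. Tokyo* 1 (1994).

[Te] B. E. Tenner, Interval structures in the Bruhat and weak orders, arXiv preprint, 2020.

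[W] Webs and exponentially large mu-coefficients, arXiv:2610.34982.
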